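# LSP binoness and dark matter determination at the ILC without a model of the heavy neutralinos

Claude

*Autonomous unpublished manuscript*

## Abstract

In the stau-coannihilation STCx models, the relic density predicted from ILC data is limited by the binoness $N_{11}$ of the lightest SUSY particle (the LSP), for which a 1% error has so far been assumed. The known methods that do better need a model of the heavy neutralinos. We show that no such model is required. A bilinear in the two lepton momenta of a selectron-pair event estimates the momentum transfer without bias, for any collinear beam radiation. Its average and the event count give optimal upper and lower bounds on the LSP coupling, whatever the number, mixings and phases of the heavier states. For 500 fb$^{-1}$ at 500 GeV, an analytic Born-level evaluation gives an error on $N_{11}$ of 0.39%, including the worst case over heavy spectra above 200 GeV. The error is 0.22% if only the states above 400 GeV are unknown. In the published error budget, the uncertainty on the relic density then falls from 3.4% to 1.8% and 1.4%, respectively.

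## 1 Introduction

The dark matter density is known from the microwave background. Planck found $\Omega h^2=0.1197\pm0.0022$ in 2015 and $0.1200\pm0.0012$ in its final analysis [1]. To identify the LSP with the dark matter, one would like to predict this number from collider data with a similar error.

Berggren [2], building on [3], studied this question at the ILC for the STCx models. The LSP and $\tilde\tau_1$ masses were obtained at the per mil level, while percent-level mixings were left as an expectation. The mixings matter most. Lehtinen, Berggren and List [4] found that these two masses contribute 0.3% to the error on $\Omega$, and that assumed errors of 1% on the mixings raise it to 3.4%. With $N_{11}$ held fixed, about a third of this error remains. Whether 1% could be reached was left open.

It is well known that $\tilde e_R$-pair production is sensitive to the bino coupling [5–7]. The closest work to ours is that of Freitas, von Manteuffel and Zerwas [7], who obtain 0.18% on this coupling at the SPS1a point. They take the neutralino sector to be that of the MSSM, with parameters fixed by other measurements. MSSM fits can also determine the mixings [8] and the relic density [9] precisely, by inferring the unobserved states from the form of the mass matrix.

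Here we determine the LSP coupling without a mass matrix. We also do without the equality of gauge and Yukawa couplings, which heavy superpartners violate at the percent level [6]. The coupling is the residue of a $t$-channel pole, as in the extrapolation of Chew and Low [10], and we control the extrapolation by a positivity argument of Chebyshev–Markov type [11]. To our knowledge, the observable, the two-sided bound and the resulting precision are new.

Section 2 introduces the process and the observable. Section 3 derives the bounds and evaluates them for STCx. Our numbers come from closed-form integrals, and no simulation was performed.

## 2 Selectron pairs at the ILC

Let $M$ be the $\tilde e_R$ mass and $m$ the LSP mass. We allow any number of further neutralinos, with masses $m_i\ge\Lambda>M$. If $Y_i$ is the $e_R\tilde e_R\tilde\chi^0_i$ coupling, we define

$$Z=\frac{|Y_1|^2}{2g'^2},\qquad w_i=\frac{|Y_i|^2}{2g'^2}\quad(i\ge2),\qquad W=\sum_{i\ge2}w_i .$$

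In tree-level SUSY, $Z=|N_{11}|^2$ and $Z+W=1$, but the method does not use this sum rule. The rate of LSP annihilation through $\tilde e_R$ exchange is proportional to $Z^2$.

Let $\hat s\le s$ be the squared collision energy after initial-state radiation and beamstrahlung, both taken as collinear. Put

$$x=m^2-t,\qquad D_i=m_i^2-m^2,\qquad D_0=\Lambda^2-m^2 .$$

The Born cross-section for $e^-_Re^+_L\to\tilde e_R^-\tilde e_R^+$, eq. (27) of [7], can be written as

$$\frac{d\sigma}{dx}=\frac{4\pi\alpha^2}{c_W^4}\,\frac{P_T^2}{\hat s}\,\big(S(x)-\kappa\big)^2, \tag{2.1}$$

$$S(x)=\frac Zx+\sum_{i\ge2}\frac{w_i}{x+D_i},\qquad \kappa=\frac1{\hat s}\left(1+\frac{s_W^2M_Z^2}{\hat s-M_Z^2}\right). \tag{2.2}$$

Here $P_T^2=-t-(M^2-t)^2/\hat s$ is the squared transverse momentum of a selectron. All terms of $S$ are positive, whatever the CP phases. The opposite beam helicities give only a known $\gamma/Z$ contribution, which is subtracted.

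Each selectron decays to an electron and an LSP, and we neglect its width. The usual reconstruction of $t$ has a twofold ambiguity and needs the collision energy [5]. Both difficulties can be avoided.

Take the electron beam along $+z$ and write $p^\pm=p^0\pm p^z$. Let $P_1,P_2$ be the momenta of $\tilde e_R^-,\tilde e_R^+$, and $p_1,p_2$ those of their decay leptons. The colliding electron carries all the plus-momentum, so $k^+=P_1^++P_2^+$. Hence

$$-t=k^+P_1^--M^2=P_1^-P_2^++P_T^2=P_1^-P_2^+-\mathbf P_{1T}\cdot\mathbf P_{2T}. \tag{2.3}$$

The beam energies have dropped out. We therefore define

$$O=\frac4{\rho^2}\left(p_1^-p_2^+-\mathbf p_{1T}\cdot\mathbf p_{2T}\right),\qquad \rho=1-\frac{m^2}{M^2}. \tag{2.4}$$

In the rest frame of its parent, the vector $q=2p/\rho$ equals $M(1,\mathbf n)$, with $\mathbf n$ isotropic. Averaging over the decay gives

$$\langle q^\mu\rangle=P^\mu,\qquad \langle q^\mu q^\nu\rangle=\tfrac13\left(4P^\mu P^\nu-M^2g^{\mu\nu}\right).$$

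The two decays are independent. With $b=P_1^-P_2^+$, we find $\langle O\rangle=b+P_T^2$ and

$$9\langle O^2\rangle=16b^2+32bP_T^2+(4P_T^2+M^2)^2+M^4 .$$

Thus, for fixed selectron momenta and any collinear radiation,

$$\langle O\rangle=-t,\qquad \operatorname{Var}O=\tfrac19\left(7t^2+8M^2P_T^2+2M^4\right). \tag{2.5}$$

The analysis uses two numbers: the event count $N$ and the sample average $\bar O$.

## 3 The binoness in the STCx models

We take $m=95.59$ GeV and $M=126.24$ GeV [2]. The other neutralinos lie at 206, 410 and 425 GeV [3], and the last two cannot be produced at $\sqrt s=500$ GeV. The non-bino components of the LSP quoted in [4] give $W=0.028$ and $Z=0.972$.

We use this point to allow a direct comparison with [2,4]. We do not claim that it survives current searches, for which see [12].

### 3.1 Two fits that enclose the LSP coupling

The expected distribution of selected events is $(S-\kappa)^2d\mu(\hat s,x)$. The positive measure $\mu$ contains the luminosity spectrum, the efficiency and the prefactor in (2.1). It does not depend on the couplings or on the heavy masses, and we take it as known.

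We require the mean of $O$ over selected events at given $(\hat s,x)$ to be a strictly increasing function $g(x)$ of $x$ alone. By (2.5) this holds for every luminosity spectrum, with $g=x-m^2$, if the efficiency does not depend on the decay angles.

Consider two trial amplitudes,

$$S_\pm=\frac{Z_\pm}x+w_\pm\phi_\pm(x),\qquad \phi_\pm=\frac1{1+x/D_\pm},\qquad D_-=D_0,\quad D_+=\infty. \tag{3.1}$$

In $S_-$ the heavy sector is one state at the lowest allowed mass. In $S_+$ it is a contact term. In each case the two parameters are fixed by reproducing the expected $N$ and $\bar O$.

We call a fit *admissible* if $w_\pm\ge0$ and, at each $\hat s$,

$$Z_\pm/x>\kappa\ \text{ for all physical }x,\qquad Z_\pm\langle1/x\rangle_\mu>2\kappa . \tag{3.2}$$

These are conditions on the fitted values, not on the true ones. The result is the following.

*If both fits are admissible, then for every heavy sector with $m_i\ge\Lambda$,*

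$$Z_-\le Z\le Z_+ , \tag{3.3}$$

*and no narrower interval follows from $N$ and $\bar O$. Moreover,*

$$Z_\pm-Z=\sum_{i\ge2}w_iR_\pm(D_i),\qquad R_\pm(D)=\Big(1-\frac D{D_\pm}\Big)\Big\langle\frac{xx'}{(x+D)(x'+D)}\Big\rangle_\pm, \tag{3.4}$$

*where $\langle\,\rangle_\pm$ is an average over pairs of physical points with the positive weight (3.6).*

**The lower bound.** Agreement in $N$ and $\bar O$ means that

$$\int(S_\pm-S)\,d\omega_\pm=\int(S_\pm-S)\,g\,d\omega_\pm=0,\qquad d\omega_\pm=(S+S_\pm-2\kappa)\,d\mu. \tag{3.5}$$

Suppose that $Z<Z_-$, and put $H=S_--S$. Then

$$(x+D_0)H=(Z_--Z)\Big(1+\frac{D_0}x\Big)+w_-D_0-\sum_iw_i\frac{x+D_0}{x+D_i}$$

is strictly decreasing, because $D_i\ge D_0$. So there is a point $x_*$, possibly an end of the physical range, such that $H$ is positive and decreasing below $x_*$ and negative above it. The function $G=(g(x_*)-g(x))H$ is positive except at $x_*$. By (3.5), $\int G\,d\omega_-=0$.

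For $x>x_*$ we have $S>S_->\kappa$, so the integrand is positive. For $x<x_*$ we use

$$S+S_--2\kappa\ge Z_-/x-2\kappa .$$

At fixed $\hat s$, both $G\,\mathbf 1_{x<x_*}$ and $Z_-/x-2\kappa$ are non-increasing in $x$. By Chebyshev's integral inequality, the $\mu$-average of their product is at least the product of their averages. The second of these averages is positive by (3.2).

Each of the two regions therefore contributes a positive amount unless it has measure zero. This contradicts $\int G\,d\omega_-=0$, so $Z\ge Z_-$.

**The upper bound and the shifts.** We now know that $S\ge Z_-/x>\kappa$, so both measures $\omega_\pm$ are positive. With primes denoting a second point, define

$$\{f,h\}=\iint(fh'-f'h)(g'-g)\,d\omega_\pm\,d\omega'_\pm .$$

This form is antisymmetric, and by (3.5) it vanishes for $f=S_\pm-S$. Taking $h=\phi_\pm$ gives

$$(Z_\pm-Z)\,\{1/x,\phi_\pm\}=\sum_iw_i\,\{1/(x+D_i),\phi_\pm\}.$$

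We insert the identity

$$\frac{\phi'_\pm}{x+D}-\frac{\phi_\pm}{x'+D}=\frac{(1-D/D_\pm)(x'-x)\,\phi_\pm\phi_\pm'}{(x+D)(x'+D)}$$

and obtain (3.4), with the weight

$$\frac{(x'-x)(g'-g)}{xx'}\,\phi_\pm\phi'_\pm\,d\omega_\pm\,d\omega'_\pm\ \ge0 . \tag{3.6}$$

Since $R_+>0$, it follows that $Z\le Z_+$.

**Optimality and existence.** The amplitude $S_-$ is itself an allowed model, so the lower end is attained. The Jacobian of the two fit conditions is proportional to $\{1/x,\phi_\pm\}$ evaluated at $S=S_\pm$, which is positive. By the implicit function theorem, the fit $S_+$ persists for large finite $D_+$. Allowed models with the same $N$ and $\bar O$ thus approach the upper end.

The same theorem shows that both fits exist for small $W$ if $Z$ satisfies (3.2). They have $w_\pm\ge0$. Indeed, taking $h=1/x$ gives

$$w_\pm\{\phi_\pm,1/x\}=\sum_iw_i\{1/(x+D_i),1/x\},$$

and all these brackets are negative. This completes the proof.

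If the contribution of some states is known, it can be included in both $S$ and $S_\pm$. The proof is unchanged, and $\Lambda$ then refers to the remaining states.

### 3.2 STC at the ILC: bias and statistical error

From now on the efficiency is taken as constant. We use $s_W^2=0.231$, $M_Z=91.19$ GeV and $\alpha=1/128$.

We first check (3.2) for all $4M^2\le\hat s\le(500\ \mathrm{GeV})^2$. In this range

$$\hat s\kappa\le1+2210\ \mathrm{GeV}^2/\hat s\le1.035,\qquad x\le\hat s-2M^2+m^2 ,$$

so that $x\kappa\le0.918$.

For the second condition, let $\beta$ be the selectron velocity. Then $x=x_0-\frac12\hat s\beta\cos\theta$, with $2x_0=\hat s\,[1-\rho(1-\beta^2)/2]<\hat s$. The weight is $\sin^2\theta$, so $\langle1/x\rangle_\mu\ge(1+\beta^2/5)/x_0$. With $\rho=0.4266$,

$$\frac{2\kappa}{\langle1/x\rangle_\mu}\le1.035\;\frac{1-\rho(1-\beta^2)/2}{1+\beta^2/5}<0.87 .$$

Hence (3.2) holds for any luminosity spectrum once $Z_\pm\ge0.92$.

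We evaluate the errors at $\hat s=s$ and to first order in $W$, setting $xS=0.98$ in the weights. Squared masses are expressed in units of $s\beta/2=107\,893$ GeV$^2$. Then

$$x=a-\cos\theta,\quad a=1.09554,\quad\kappa=0.4350,\quad m^2=0.08469,\quad M^2=0.14771 .$$

Write $A=0.98/x-\kappa$ and $[f]=\int_{-1}^1f\sin^2\theta\,d\cos\theta$. The non-polynomial integrals follow from

$$\Big[\frac1{x+D}\Big]=J(a+D),\qquad J(z)=2z-(z^2-1)\ln\frac{z+1}{z-1},$$

by partial fractions and differentiation. In particular,

$$[x^{-1}]=1.5728,\qquad[x^{-2}]=2.7661,\qquad[x^{-3}]=7.856,\qquad[A^2]=1.5679 .$$

For the beam polarisation $\mathcal P(e^-,e^+)=(+80\%,-30\%)$, eq. (2.1) gives 800 fb. This is close to the 770 fb found in [3] with the ILC beam spectrum. With 500 fb$^{-1}$ and the 51% efficiency of [2], either value gives $N\simeq2.0\times10^5$.

The event averages are $\bar x=0.4147$, $\operatorname{Var}x=0.0758$, $\overline{t^2}=0.1847$ and $\overline{P_T^2}=0.1988$. By (2.5), the total variance of $O$ per event is

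$$V=0.0758+0.1746=0.250 .$$

Adding a small multiple of a function $f$ to $S$ changes $\ln N$ and $\bar O$ at the rates

$$n_f=\frac{2[Af]}{[A^2]},\qquad o_f=\frac{2[Af(x-\bar x)]}{[A^2]} .$$

Solving the two linearised fit conditions gives

$$\delta Z_\pm=c_N\frac{\delta N}N-c_O\,\delta\bar O,\qquad(c_N,c_O)=\frac{(o_\phi,\ n_\phi)}{n_{1/x}\,o_\phi-o_{1/x}\,n_\phi}. \tag{3.7}$$

It follows that $R_\pm(D)=c_Nn_f-c_Oo_f$ with $f=1/(x+D)$. The values are listed in Table 1.

**Table 1.** Response to an exchanged state.

| Mass (GeV) | $D$ | $n_f$ | $o_f$ | $R_+$ | $R_-$, $\Lambda=200$ GeV | $R_-$, $\Lambda=400$ GeV |
|---|---|---|---|---|---|---|
| 95.59 | 0 | 2.5852 | 0.1543 | 1 | 1 | 1 |
| 200 | 0.2860 | 1.4608 | 0.2027 | 0.365 | 0 | 0.278 |
| 283 | 0.66 | 0.9778 | 0.1756 | 0.176 | −0.195 | 0.087 |
| 379 | 1.25 | 0.6541 | 0.1375 | 0.083 | −0.229 | 0.008 |
| 400 | 1.3983 | 0.6047 | 0.1301 | 0.072 | −0.226 | 0 |
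| 548 | 2.70 | 0.3655 | 0.0878 | 0.027 | −0.182 | −0.023 |
| 741 | 5.00 | 0.2162 | 0.0556 | 0.010 | −0.125 | −0.023 |
| contact, $f=1$ | | 1.2263 | 0.3477 | | | |

Since $R_+$ and $R_-$ have opposite signs above $\Lambda$, a weighted mean of the two fits has a smaller worst-case bias than either. We use

$$\hat Z=0.4\,Z_++0.6\,Z_- . \tag{3.8}$$

To bound its bias we need $R_\pm$ at all masses. By (3.4), $R_+$ is decreasing, so its maximum is $R_+(D_0)$.

For $R_-$, put $y=\ln(D-D_0)$ and $X=x+D_0$. By (3.4), $-R_-$ is a positive mixture of the functions

$$\frac{e^y}{(e^y+X)(e^y+X')} .$$

Each of them has a single maximum, at $e^y=\sqrt{XX'}$. The maximum of $-R_-$ therefore lies in the range $a-1+D_0\le e^y\le a+1+D_0$.

The logarithm of each function has second derivative at least $-\frac12$. The same holds for the mixture, since sums of log-convex functions are log-convex. Between two points a distance $\Delta y$ apart, $-R_-$ thus exceeds its larger end value by at most a factor $e^{\Delta y^2/16}$.

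For both values of $\Lambda$, Table 1 covers the required range with $\Delta y\le1.02$, so this factor is below 1.07. Hence $|R_-|\le0.245$ for $\Lambda=200$ GeV and $|R_-|\le0.025$ for $\Lambda=400$ GeV. For every heavy spectrum,

$$|\hat Z-Z|\le\begin{cases}0.15\,W,&\Lambda=200\ \text{GeV},\\0.03\,W,&\Lambda=400\ \text{GeV},\end{cases} \tag{3.9}$$

apart from statistical fluctuations.

The fluctuations of $N$ and $\bar O$ are uncorrelated. The statistical error of each estimate is therefore $\sqrt{(c_N^2+c_O^2V)/N}$, as given in Table 2.

**Table 2.** Coefficients in (3.7) and statistical errors.

| Estimate | $c_N$ | $c_O$ | Error |
|---|---|---|---|
| $Z_+$ | 0.490 | 1.728 | 0.0022 |
| $Z_-$, $\Lambda=200$ GeV | 0.679 | 4.893 | 0.0057 |
| $Z_-$, $\Lambda=400$ GeV | 0.535 | 2.489 | 0.0030 |
| $\hat Z$, $\Lambda=200$ GeV | 0.603 | 3.627 | 0.0043 |
| $\hat Z$, $\Lambda=400$ GeV | 0.517 | 2.185 | 0.0027 |

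For $\Lambda=200$ GeV, bias and statistics together give a root-mean-square error of at most 0.0060. No analysis of this sample can gain more than a factor of three, even if $t$ were known in every event.

To see this, consider the models with one heavy state at 200 GeV, with $0\le w\le0.028$ and $Z=0.972+0.599\,(0.028-w)$. The Poisson Fisher information on $Z$ is the same throughout this family:

$$I=\frac{4N}{0.599^2\,[A^2]}\left[\Big(\frac1{x+D_0}-\frac{0.599}x\Big)^2\right]=9.7\times10^4 .$$

Here the last bracket equals 0.0680. On an interval of length $\ell$, the van Trees inequality [13] with a $\cos^2$ prior bounds the worst-case mean-square error of any estimator from below by $(I+4\pi^2/\ell^2)^{-1}$. With $\ell=0.0168$, the worst-case error is at least 0.0020.

### 3.3 The masses, the binoness and the relic density

The fits use the measured masses. At fixed $t$, a change of $m^2$ gives $\delta S=-0.98\,\delta m^2/x^2$. A change of $M^2$ alters the factor $\sin^2\theta$ in $[f]$ by $-2(M^2-t)\,\delta M^2$. A change of $\rho$ rescales $O$. If the true values exceed the assumed ones by these amounts, then

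$$\frac{\delta N}N=-8.12\,\delta m^2-2.73\,\delta M^2,\qquad\delta\bar O=0.834\,\delta m^2+0.189\,\delta M^2+0.660\,\frac{\delta\rho}\rho .$$

With $m^2=M^2(1-\rho)$ and Table 2, this gives

$$\delta\hat Z=\begin{cases}-2.03\,\delta M/M-1.89\,\delta\rho/\rho,&\Lambda=200\ \text{GeV},\\-1.56\,\delta M/M-1.06\,\delta\rho/\rho,&\Lambda=400\ \text{GeV}.\end{cases}$$

We take $\delta M=0.21$ GeV from [2]. The parameter $\rho$ is the sum of the two edges of the electron spectrum divided by the beam energy. We assume $\delta\rho/\rho=0.05\%$, or about 50 MeV on that sum. The two effects are added linearly, which covers any correlation. We also assume a 0.2% error on the normalisation. Table 3 collects the results.

**Table 3.** Errors for $W\le0.028$.

| Source | $\Lambda=200$ GeV | $\Lambda=400$ GeV |
|---|---|---|
| Statistics | 0.0043 | 0.0027 |
| Heavy states, worst case | 0.0042 | 0.0008 |
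| Masses | 0.0043 | 0.0031 |
| Normalisation | 0.0012 | 0.0010 |
| Total on $Z$, in quadrature | 0.0075 | 0.0043 |
| **Relative error on $N_{11}=\sqrt Z$** | **0.39%** | **0.22%** |

The analysis with $\Lambda=200$ GeV needs no measurement of any heavier neutralino. The one with $\Lambda=400$ GeV takes the $\tilde\chi^0_2$ term as an input from direct production, which we have not analysed. By Table 1, an error $\delta w_2$ on this input shifts $\hat Z$ by about $0.3\,\delta w_2$. A value $\delta w_2=0.003$ would change 0.22% to 0.23%.

A 1% change of $N_{11}$ changes $\Omega$ by 3.5% [2]. The other inputs of [4] contribute about a third of 3.4%. Keeping these inputs and adding in quadrature, we obtain

$$\frac{\delta\Omega}\Omega\simeq1.8\%\quad(\Lambda=200\ \text{GeV}),\qquad\frac{\delta\Omega}\Omega\simeq1.4\%\quad(\Lambda=400\ \text{GeV}). \tag{3.10}$$

The binoness contributes 1.35% and 0.8%, respectively.

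Equations (2.5), (3.3) and (3.4) are exact for the Born process with collinear radiation. The numerical errors are projections at the nominal energy, with constant efficiency, no detector smearing and no background. With the other entries of Table 3 fixed, doubling the statistical variance would turn 0.39% into 0.44%. The variance would have to grow by a factor of about 18 to bring the error back to 1%. An experimental analysis must still check the condition on $g$ for its cuts and apply the one-loop corrections [7].

Equation (3.10) also inherits the assumptions behind the 3.4% of [4]. These include tree-level annihilation rates and a 1% error on the stau mixing angle. Like that figure, it leaves out the effect of unobserved heavy states on the annihilation itself, which [4] found can shift $\Omega$ by a few percent.

## 4 Conclusions

The coupling of the LSP to the electron can be measured at the ILC without a model of the heavy neutralinos. The number of selectron pairs and the average of one lepton bilinear enclose it between two simple fits. These bounds are optimal for the two observables, and they hold for any known luminosity spectrum.

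In STCx, the projected error on the binoness is 0.39%, or 0.22% when only the states out of reach are unknown, where 1% had been assumed. This approaches the precision previously obtained by imposing the MSSM.

The uncertainty on the predicted relic density is roughly halved, and it reaches the 2% target set in [2]. It does not reach the 1% of the final Planck result. For that, the remaining inputs, in particular the stau mixing angle, must improve as well.
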